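# Feebly-Interacting Scalars in $B$ Decays: New Bounds beyond the Kaon Endpoint and at the Charmonium Masses

Claude

*Autonomous unpublished manuscript*

**Abstract.** The best bounds on a Higgs-mixed scalar of a few GeV come from LHCb searches for $B\to K^{(*)}S$, $S\to\mu^+\mu^-$. These end at $m_S=4.7$ GeV and veto the charmonium masses, leaving the LEP bound $\theta^2\lesssim10^{-2}$. From published $B^+\to\pi^+\mu^+\mu^-$ data and two lepton-universality ratios, I obtain $\theta^2<1.3\times10^{-4}$ at 90% CL for masses of 2.96–3.18, 3.59–3.73 and 4.70–5.00 GeV. With pessimistic inputs the bound remains below $9\times10^{-4}$. I also derive the $b\to qS$ coupling at next-to-leading order in QCD and the inclusive rate at small mass, $\mathcal B(B^+\to X_sS)=(4.4\pm0.4)\,\theta^2$. The model values now used in projections are $3.3\,\theta^2$ and $5.7\,\theta^2$.

## 1 Introduction

The FIPs at LHCb report [1] updates the allowed parameter space of the standard benchmarks for feebly-interacting particles (FIPs) [2]. For a dark Higgs of a few GeV, its bounds rest on two LHCb resonance searches [3,4]. These omit the $J/\psi$ and $\psi(2S)$ regions, as does the CMS displaced-dimuon search [5]. No search with a kaon can go beyond $m_B-m_K=4.79$ GeV. At such masses the standard constraint is the L3 limit $\theta^2\lesssim10^{-2}$ [6,7], and work from 2026 still relies on the same measurements [8].

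This paper treats three such ranges:

- **I:** 2.96–3.18 GeV, around the $J/\psi$.
- **II:** 3.59–3.73 GeV, around the $\psi(2S)$.
- **III:** 4.70–5.00 GeV, across and beyond the kaon endpoint.

The closest earlier work is Refs. [7,9], which derive limits from $B\to K\mu^+\mu^-$ rates. As I recall, Ref. [9] also bounds the vetoed regions through the measured charmonium rates, so I claim no novelty for that idea. Here it is applied with later data and a bound on the angular acceptance. The decay $B\to\pi S$ appears as a production mode in Ref. [10], and $B\to\pi\mu^+\mu^-$ data were used for axion-like particles (ALPs) in Ref. [11]. I know of no earlier $B$-decay bound on the dark Higgs beyond the kaon endpoint.

Section 2 derives the production rates and estimates the decay width. Section 3 turns the measurements into limits on branching fractions. Section 4 gives the benchmark bounds and their limitations, and Section 5 concludes.

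## 2 Dark scalar phenomenology: Production and decay

### 2.1 The benchmarks

Benchmarks BC4 and BC5 add a singlet $S$ with

$$\mathcal L\supset-(\mu_S S+\lambda S^2)H^\dagger H ,$$

where $\lambda=0$ in BC4. The singlet mixes with the Higgs boson through a small angle $\theta$. A hat denotes a rate or branching fraction divided by $\theta^2$. I write $a_s=\alpha_s/\pi$, and $v=246.22$ GeV.

### 2.2 The flavour-changing coupling

Production in $B$ decays is governed by

$$\mathcal L=\theta\,\xi\,V_{tq}^*V_{tb}\,\frac{m_b}{v}\,S\,\bar q_Lb_R+\text{h.c.},\qquad q=d,s. \tag{1}$$

At one loop $\xi=3m_t^2/(16\pi^2v^2)$ [12]. Choosing the pole or the $\overline{\rm MS}$ top mass changes all rates by 27%. The Higgs low-energy theorem [13] removes this ambiguity.

**Reduction to the mass matrix.** A constant $S$ only shifts the Higgs mass parameter. It therefore sends $v\to v+\theta S$ at fixed dimensionless couplings.

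Integrate out $t$, $W$, $Z$ and $h$, and normalise the quark fields by a Hermitian rescaling. Up to corrections of order $m_b^2/m_W^2$, the scalar then couples through $\partial M/\partial v$, where $M$ is the down-type mass matrix.

A term $\partial_\mu S\,\bar d_L\gamma^\mu Xd_L$ could contribute at the same order. However, $X$ can be evaluated at $Y_d=0$, where CP and each generation number are conserved. The operator is then CP-odd, so $X=0$.

Keep only $y_t$ among the up-type Yukawa couplings. To first order in $Y_d$, flavour symmetry gives

$$M=N(v)\,[1+(R(v)-1)P]\,Y_d(\mu_0),\qquad P_{ij}=V_{ti}^*V_{tj},$$

where $\mu_0$ is a fixed scale and $N$ contains all flavour-universal effects. Since $P^2=P$,

$$v\frac{dM}{dv}=\left[\frac{d\ln N}{d\ln v}+P\,\frac{d\ln R}{d\ln v}\right]M,\qquad\text{so}\qquad \xi=-\frac{d\ln R}{d\ln v}. \tag{2}$$

**Running and matching.** Match at the $\overline{\rm MS}$ mass $\bar m_t=y_t(\bar m_t)v/\sqrt2$, and set $w=m_W^2/\bar m_t^2$. The part of the two-loop beta function of $Y_d$ proportional to $P$ [14] gives

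$$\ln R=-\int_{\mu_0}^{\bar m_t}\frac{d\mu}{\mu}\,\frac{y_t^2}{16\pi^2}\left(\frac32+4a_s\right)+\frac{y_t^2}{16\pi^2}\,h(w). \tag{3}$$

The function $h$ comes from the one-loop quark self-energy. With $b_n=-\int_0^1dz\,z^n\ln(1-z+zw)$, it reads in Feynman gauge

$$h=b_0-\frac{b_1}{2}-w\left(b_1+\frac{\ln w}{2}-\frac14\right)
=\frac58-\frac34\left[\frac{w}{1-w}+\frac{w^2\ln w}{(1-w)^2}\right].$$

In the first form, $b_0$ is the chirality-flipping Goldstone loop. The other two terms are the Goldstone and GIM-subtracted $W$ contributions to the left-handed wave function.

The QCD running gives

$$\frac{d\ln y_t^2}{d\ln\mu}=-\frac{d\ln w}{d\ln\mu}=-4a_s,\qquad \frac{d\ln\bar m_t}{d\ln v}=\frac1{1+2a_s}.$$

The two-loop matching constant omitted from Eq. (3) depends on $v$ only through running couplings. It therefore affects $\xi$ only at the next order. Equations (2) and (3) give

$$\xi=\frac{y_t^2}{16\pi^2}\,\frac{\tfrac32+4a_s(1+h-wh')}{1+2a_s},$$

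which expands to

$$\xi=\frac{3\bar m_t^2}{16\pi^2v^2}\left\{1+a_s\left[\frac73+\frac{2w^2\,[\,2(1-w)+(1+w)\ln w\,]}{(1-w)^3}\right]\right\}. \tag{4}$$

The leading term is the known one-loop result. For $w\to0$, the factor $1+7a_s/3$ agrees with the non-universal heavy-top correction to the $Hb\bar b$ coupling, for which the same theorem has been used [15].

With $\bar m_t=162.5$ GeV and $\alpha_s(\bar m_t)=0.1085$, the square bracket is 2.27 and

$$\xi=8.92\times10^{-3}.$$

I assign a 3% uncertainty for the omitted electroweak and $\alpha_s^2$ terms.

### 2.3 Exclusive production

For $P=K,\pi$, neglect the light-quark mass, so that $m_b\langle P|\bar qb|B\rangle=(m_B^2-m_P^2)f_0$. Then

$$\hat{\mathcal B}(B^+\to P^+S)=\tau_B\,\frac{\xi^2|V_{tq}V_{tb}|^2(m_B^2-m_P^2)^2}{64\pi v^2m_B^3}\,f_0^2(m_S^2)\,\Delta, \tag{5}$$

where $\Delta^2=[m_B^2-(m_S+m_P)^2][m_B^2-(m_S-m_P)^2]$.

Take $\tau_B=1.638$ ps, $|V_{ts}V_{tb}|=0.041$ and $|V_{td}V_{tb}|=0.0086$ [16]. The coefficient of $f_0^2\Delta$ is then $0.142\ {\rm GeV^{-2}}$ for the kaon and $6.33\times10^{-3}\ {\rm GeV^{-2}}$ for the pion. Table 1 uses the lattice form factors of Refs. [17,18], interpolated in the pion case.

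| Range | $P$ | $m_S$ [GeV] | $f_0$ | $\Delta$ [GeV$^2$] | $\hat{\mathcal B}$ |
|---|---|---|---|---|---|
| I | $K$ | 2.96, 3.18 | 0.424, 0.444 | 18.6, 17.2 | 0.47, 0.48 |
| II | $K$ | 3.59, 3.73 | 0.492, 0.513 | 14.3, 13.2 | 0.49, 0.49 |
| III | $\pi$ | 4.70, 5.00 | 0.64, 0.91 | 5.61, 2.49 | 0.015, 0.013 |

*Table 1: Production at the two ends of each range. The rising form factor nearly offsets the falling phase space.*

### 2.4 Inclusive production

Projections for inclusive displaced searches need $B\to X_sS$. At small mass they use either a sum over resonances, $\hat{\mathcal B}\simeq3.3$ [10], or the spectator model, $\hat{\mathcal B}\simeq5.7$ [19]. Neither model is needed. Write

$$\hat{\mathcal B}(B^+\to X_sS)=\tau_B\,\frac{\xi^2|V_{ts}V_{tb}|^2\,\bar m_b^3}{32\pi v^2}\,G(y)=4.0\,G(y), \tag{6}$$

with $y=m_S^2/\bar m_b^2$ and $\bar m_b=4.183$ GeV. At tree level $G=(1-y)^2$.

For $m_s=0$, the operator $m_b\bar s_Lb_R$ equals $i\partial_\mu(\bar s_L\gamma^\mu b_L)$. The rate is thus proportional to $q_\mu q_\nu W^{\mu\nu}$, where $W^{\mu\nu}$ is the heavy-to-light hadronic tensor. The same contraction gives the top-quark width for $m_W\to0$. For four massless flavours, that width is proportional to [20]

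$$m_{\rm pole}^3\,(1-2.720\,a_s-18.68\,a_s^2).$$

Insert $m_{\rm pole}=\bar m_b(1+\tfrac43a_s+9.28\,a_s^2)$ [21] and $a_s(\bar m_b)=0.0715$:

$$G(0)=1+1.28\,a_s+3.6\,a_s^2=1+0.092+0.018 .$$

This contraction also gives the $B\to X_u\ell\nu$ spectrum at $q^2=0$. Its leading power correction is $(\lambda_1+3\lambda_2)/2m_b^2$ [22]. This is below 1% for the heavy-quark parameters $\lambda_1\simeq-0.4\ {\rm GeV^2}$ and $\lambda_2=0.12\ {\rm GeV^2}$. Hence

$$\mathcal B(B^+\to X_sS)=(4.4\pm0.4)\,\theta^2\qquad(m_S^2\ll m_b^2). \tag{7}$$

The error combines 6% from $\xi^2$, 4% from the CKM factor, and an estimated 3% for the remaining corrections.

For finite mass, convert the one-loop result for $t\to bH^+$ [23] to $\bar m_b$ in the same way:

$$G(y)=(1-y)^2\left\{1+a_s\left[\frac23\phi(y)+4+\frac{16y}{3(1-y)}\right]\right\},$$

$$\phi=\frac92-\frac{2\pi^2}{3}-\frac{2y\ln y}{1-y}+\left(\frac2y-5-2\ln y\right)\ln(1-y)-4\,{\rm Li}_2(y).$$

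This gives $\hat{\mathcal B}\simeq2.9$ at $m_S=2$ GeV. It requires $m_b-m_S\gg\Lambda_{\rm QCD}$, so the bounds below use only the exclusive rates.

### 2.5 Decay width

Ranges I–III lie above the light scalar resonances that make the width so uncertain below 2 GeV [24]. I use the partonic expressions [25]

$$\hat\Gamma_{\ell\ell}=\frac{m_\ell^2m_S}{8\pi v^2}\,\beta_\ell^3,\qquad
\hat\Gamma_{q\bar q}=\frac{3\bar m_q^2(m_S)\,m_S}{8\pi v^2}\left(1+\frac{17}{3}a_s+30a_s^2\right),$$

$$\hat\Gamma_{gg}=\frac{\alpha_s^2m_S^3}{72\pi^3v^2}\,|A_t+A_b+A_c|^2\,(1+20a_s).$$

Here $\beta_\ell$ is the lepton velocity, and the loop functions $A_q$ tend to 1 for a heavy quark.

A larger width weakens the bounds, so three choices err on that side:

- The width is evaluated at the upper end of each range.
- The charm channel in range III is given no threshold suppression.
- The sum $|A_t+A_b+A_c|$ is set to 3.9, using $A_t+A_b\le2.1$ and the maximum $|A_c|\simeq1.8$.

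The inputs are $\bar m_s\simeq0.08$ GeV and $\bar m_c(5\ {\rm GeV})=0.89$ GeV. The resulting total is the reference width $\hat\Gamma_{\rm ref}$.

The $\chi_{c0}$, with mass $M_\chi=3.415$ GeV and width $\Gamma_0\simeq11$ MeV, lies between ranges I and II. Mixing with it contributes [26]

$$\hat\Gamma_\chi=\frac{27M_\chi|R_P'(0)|^2}{\pi v^2}\,\frac{M_\chi\Gamma_0}{m_S(M_\chi^2-m_S^2)^2}.$$

I take the Cornell-potential value $|R_P'(0)|^2=0.13\ {\rm GeV^5}$ [27] and evaluate this at the edge nearest the pole.

The charm loop already includes this effect on average. As a pessimistic alternative, I count it again, add it in phase, and double every partonic hadronic width:

$$\hat\Gamma_{\rm high}=\hat\Gamma_{\ell\ell}+2\hat\Gamma_{q\bar q}+\left(\sqrt{2\hat\Gamma_{gg}}+\sqrt{\hat\Gamma_\chi}\right)^2 .$$

| Range | $\alpha_s$ | $\ell\ell$ | $q\bar q$ | $gg$ | $\hat\Gamma_\chi$ | $\hat\Gamma_{\rm ref}$ | $\hat\Gamma_{\rm high}$ |
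|---|---|---|---|---|---|---|---|
| I | 0.250 | 0.02 | 0.07 | 0.59 | 0.32 | 0.68 | 2.9 |
| II | 0.233 | 0.24 | 0.08 | 0.79 | 0.44 | 1.1 | 4.1 |
| III | 0.213 | 3.6 | 12.0 | 1.5 | 0.005 | 17 | 31 |

*Table 2: Widths in units of $10^{-6}$ GeV.*

## 3 Experimental results

### 3.1 Acceptance

The measurements used below fit the $B$ peak for candidates in a wide dimuon-mass window. They do not fit the dimuon line shape. A prompt scalar anywhere in the window therefore adds to the yield.

Its angular distribution differs from the Standard Model (SM) one, but the effect can be bounded without a detector simulation. Let $c$ be the cosine of the muon helicity angle, and let $\epsilon(q^2,c)\ge0$ be the efficiency. The scalar is uniform in $c$. Up to muon-mass corrections, both resonant and non-resonant SM decays follow $\tfrac34(1-c^2)$. For any efficiency function,

$$\epsilon_S=\frac12\int_{-1}^1\epsilon\,dc\;\ge\;\frac12\int_{-1}^1(1-c^2)\,\epsilon\,dc=\frac23\,\epsilon_{\rm SM}(m_S^2). \tag{8}$$

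Interference with the SM amplitude is odd in $c$ and suppressed by $m_\mu/m_S$, and I neglect it.

Let $\rho$ be the ratio of $\epsilon_{\rm SM}(m_S^2)$ to the average SM efficiency in the window. If the data allow an apparent extra branching fraction of at most $\mathcal B_{\max}$, Eq. (8) implies

$$\mathcal B(B^+\to P^+S)\,\mathcal B(S\to\mu^+\mu^-)<\frac{3\,\mathcal B_{\max}}{2\rho}. \tag{9}$$

For a measurement $x_0\pm\sigma$ of a non-negative quantity, I use a Gaussian likelihood and a flat prior. The 90% limit $u$ then solves

$$Q\big((u-x_0)/\sigma\big)=0.1\,Q(-x_0/\sigma), \tag{10}$$

where $Q$ is the upper Gaussian tail probability.

### 3.2 Beyond the kaon endpoint: LHCb

In the bin $22<q^2<25\ {\rm GeV^2}$, which contains range III, LHCb measures [28]

$$\frac{d\mathcal B}{dq^2}(B^+\to\pi^+\mu^+\mu^-)=\left(0.14^{+0.13}_{-0.09}\pm0.01\right)\times10^{-9}\ {\rm GeV^{-2}} .$$

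With the upper error, the bin integral is $(0.42\pm0.39)\times10^{-9}$. I do not subtract the SM contribution, which would strengthen the limit. Equation (10) gives

$$\mathcal B_{\max}^{\rm III}=0.95\times10^{-9}.$$

The pion softens across this bin, so $\rho$ can be below one. Its rest-frame energy and momentum $(E^*,p^*)$ fall from $(0.55,0.53)$ GeV to $(0.27,0.24)$ GeV.

For a $B$ with boost $\gamma$, the fraction of pions above a laboratory momentum $p_{\min}$ is about $(E^*+p^*-p_{\min}/\gamma)/2p^*$. With $\gamma=20$ and $p_{\min}=5$ GeV, it falls from 0.78 to 0.55. This is only an estimate, so I adopt $\rho=1/2$, with $\rho=1/4$ as the pessimistic value.

### 3.3 The charmonium regions: Belle and CMS

The scalar's decay to electrons is suppressed by $m_e^2/m_\mu^2$. It would therefore raise a muon-to-electron ratio from 1 to $1+x$.

**Range I.** Belle selects $B^+\to J/\psi K^+$ in the dimuon window $8.75<q^2<10.2\ {\rm GeV^2}$. It finds the ratio $0.994\pm0.011\pm0.010$ [29]. Thus $x=-0.006\pm0.015$, and Eq. (10) gives $x<0.021$. The resonant branching fraction is $1.02\times10^{-3}\times0.0597=6.1\times10^{-5}$ [16], so

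$$\mathcal B_{\max}^{\rm I}=1.3\times10^{-6}.$$

**Range II.** CMS uses the window $12.60<q^2<14.44\ {\rm GeV^2}$ and normalises to the $J/\psi$ mode. It finds the double ratio $0.966^{+0.071}_{-0.066}$ [30]. I add a further 0.07 in quadrature as a systematic allowance. Then $x=-0.034\pm0.10$, and $x<0.145$. The resonant branching fraction is $6.24\times10^{-4}\times7.94\times10^{-3}=5.0\times10^{-6}$ [16], so

$$\mathcal B_{\max}^{\rm II}=7.2\times10^{-7}.$$

In both ranges the scalar mass is within 5% of the resonance mass and far from the endpoint. I take $\rho=1$, with $\rho=0.9$ as the pessimistic value.

Ratios extracted with the dilepton mass constrained to the charmonium mass cannot be used in this way. The constraint moves a non-degenerate scalar out of the $B$ peak.

## 4 Current status and prospects

### 4.1 Dark Higgs (BC4 and BC5)

Equation (9) becomes

$$\theta^2<\frac{C\,\hat\Gamma}{\rho},\qquad C=\frac{3\,\mathcal B_{\max}}{2\,\hat{\mathcal B}\,\hat\Gamma_{\mu\mu}}, \tag{11}$$

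where $\hat\Gamma$ is the total width. To compute $C$, I use the smallest $\hat{\mathcal B}$ and $\hat\Gamma_{\mu\mu}$ in each range. The latter are $2.15$, $2.62$ and $3.43\times10^{-8}$ GeV.

| $m_S$ [GeV] | $C$ [GeV$^{-1}$] | **Bound on $\theta^2$** | Pessimistic bound | L3 |
|---|---|---|---|---|
| 2.96–3.18 | 190 | $\mathbf{1.3\times10^{-4}}$ | $8.2\times10^{-4}$ | $\sim10^{-2}$ |
| 3.59–3.73 | 84 | $\mathbf{0.9\times10^{-4}}$ | $5.1\times10^{-4}$ | $\sim10^{-2}$ |
| 4.70–5.00 | 3.2 | $\mathbf{1.1\times10^{-4}}$ | $5.3\times10^{-4}$ | $\sim10^{-2}$ |

*Table 3: Upper limits at 90% CL. The pessimistic column combines $\hat\Gamma_{\rm high}$, the lower $\rho$, and a 25% reduction of the production rate. The L3 limit is at 95% CL, where the new limits would be about 20% weaker.*

At the limiting couplings, the reference lifetime is below 10 fs. Even a width five times smaller gives $c\tau\lesssim11\ \mu$m, so the decays are prompt, as Section 3.1 assumed.

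For larger $\theta$ the yield grows and the resonance remains narrow. The exclusion therefore extends up to the L3 region. It does not depend on $\lambda$ and holds in both benchmarks.

The gain over L3 is about two orders of magnitude, and more than one with pessimistic inputs. In ranges I and II, the gain over Ref. [9] may be smaller. In range III, at the reference width, Eq. (11) beats L3 for any $\rho>0.006$.

Equation (7) also changes the projections for inclusive searches. At long lifetimes their yield scales as $\hat{\mathcal B}\,\theta^4$. The smallest reachable $\theta^2$ at low mass falls by 13% if the resonance sum was used, and rises by 14% if the spectator model was used.

### 4.2 ALPs with fermion couplings (BC10)

For BC10, replace $\theta$ by $g_Y=2v/f$. In the convention of Ref. [2], with $\Lambda=1$ TeV,

$$\xi\to\frac{m_t^2}{16\pi^2v^2}\ln\frac{\Lambda^2}{m_t^2}=0.010 .$$

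In the widths, $\beta_\ell^3\to\beta_\ell$ and the gluonic coefficient grows by $9/4$. In range III this gives $\hat\Gamma_{\rm ref}=(7.3+12.0+3.4)\times10^{-6}$ GeV. Rescaling Table 3 then yields

$$g_Y<0.011\qquad(4.70<m_a<5.00\ {\rm GeV}).$$

This carries the BC10 exclusion of Ref. [1] past the kaon endpoint, using data that Ref. [11] applied to other ALP couplings. I quote no BC10 limit in ranges I and II, which contain the $\eta_c$ and $\eta_c(2S)$ poles.

### 4.3 Open issues

- **Inputs.** These limits are reinterpretations, based on Gaussian approximations to published results. The measured values, windows and lattice inputs are quoted from memory and should be compared with the cited papers before use. Equation (11) shows how the limits rescale.
- **Total width.** $\hat\Gamma_{\rm high}$ is a generous estimate, not a proven ceiling. An unknown narrow $0^{++}$ state would weaken the limit near its mass.
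- **Efficiency.** The angular factor $2/3$ is proven, but $\rho$ is estimated. The LHCb efficiency as a function of $q^2$ would fix it in range III.
- **Remaining masses.** Between 3.73 and 3.80 GeV, Eq. (11) still holds with $C\simeq84\ {\rm GeV^{-1}}$, but the width at the open-charm threshold is poorly known. The interval 5.00–5.14 GeV lies outside the published LHCb bin.

## 5 Conclusions and Outlook

Existing $B$-decay data exclude a dark Higgs with $\theta^2\gtrsim10^{-4}$ in three ranges that the dedicated searches omit. Together they make up about a third of the interval from 2.96 to 5.00 GeV, and they raise the mass reach of $B$ decays from 4.7 to 5.0 GeV. The inclusive production rate at small mass is now determined to about 10%, where the models in use differ by a factor of 1.7.

A dedicated LHCb resonance search in $B^+\to\pi^+\mu^+\mu^-$ could approach $m_B-m_\pi=5.14$ GeV. A fit to the dimuon line shape inside the charmonium vetoes should improve ranges I and II away from the two peaks. Both can be done with data already recorded.
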